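\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=160mm,height=230mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rel}{{\sf Rel}}
\newcommand{\End}{{\sf End}}
\newcommand{\Proj}{{\sf ProjMatr}}
\newcommand{\oo}{^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}

\title{Metric Grothendieck quantales for all open localic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bf Abstract.} For any open localic groupoid $G$ we define an involutive quantaloid $\Rel(G)$ of metric sheaves and $[0,1]$-valued relations. We prove that the projection matrices over an involutive quantale $Q$ with scalars in $[0,1]$ form such a quantaloid if and only if $Q$ is localic, asymptotically modular and asymptotically semi-simple; we then call $Q$ a metric Grothendieck quantale. Every open localic groupoid arises from a metric Grothendieck quantale, and is Morita equivalent to the groupoid of models of that quantale. Generalised morphisms of groupoids correspond to structure-preserving homomorphisms of quantaloids. This is a Joyal--Tierney representation theorem for continuous logic. Unlike the theorem for toposes, it loses no information about the groupoid: no \'etale-completeness is required.
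}\end{quote}

\section{Introduction}

A Grothendieck topos can be presented by a single algebraic structure. Building on [Walters, 1982] and on the allegories of [Freyd and Scedrov, 1990], H.~Heymans and I.~Stubbe [2012] determined when the sets with equality in an involutive quantale $Q$, and the relations between them, form the category of relations in a topos: $Q$ must be a modular quantal frame with a weakly semi-simple top. Every Grothendieck topos comes from such a {\em Grothendieck quantale} (see also [Pitts, 1988; Henry, 2013]). By the theorem of A.~Joyal and M.~Tierney [1984], every Grothendieck topos is also the category of sheaves on an open localic groupoid. So Grothendieck quantales describe groupoids, and more of them than do the inverse quantal frames of [Resende, 2007]. But they do not describe all. Sheaves only see the \'etale completion of a groupoid [Moerdijk, 1988], and cannot tell the circle group from the trivial group.

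The circle does act faithfully on a metric space, and since [Lawvere, 1973] metric spaces are the standard example of sets with a quantale-valued equality that do not form a topos. R.~Chen [2019, Theorem 1.5] showed that an open $\sigma$-locally Polish groupoid is the groupoid of isomorphisms in a continuous family of metric structures. He also asked [2019, 1.3] for a notion of syntactic category and a Joyal--Tierney theorem for infinitary continuous logic. Such a theorem is announced as future work in [Chen, 2023], and we know of no published version. The categorical framework of [Albert and Hart, 2016] and the reconstruction theorem of [Ben Yaacov, 2023] concern finitary first-order theories.

In this paper we shall prove such a theorem, and show that it reaches {\em every} open localic groupoid. In Section \ref{S2} we define the quantaloid $\Rel(G)$ of metric sheaves on $G$, and prove that it is always generated by a single object. In Section \ref{S3} we give three axioms for a {\em metric Grothendieck quantale}, and prove that such a quantale has enough models. In Section \ref{S4} we show that these axioms are necessary and sufficient for the projection matrices over $Q$ to be equivalent to some $\Rel(G)$ (Theorem \ref{main1}). In Section \ref{S5} we recover $G$ from $\Rel(G)$ up to Morita equivalence (Theorem \ref{main2}), and we recover its morphisms too (Theorem \ref{main3}). Open localic groupoids and metric Grothendieck quantales are thus two presentations of the same objects. No countability or separation hypothesis is made. We do not treat the Borel version of Chen's question.

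Several of our methods adapt known ones. The groupoid of enumerated models is that of Joyal and Tierney (see [Manuell and Wrigley, 2023]). Models are built step by step, as in [Maddux, 1978]. Proposition \ref{iso} is a L\'opez-Escobar argument, as in [Coskey and Lupini, 2016]. Lemma \ref{full} ends with the argument of the closed subgroupoid theorem [Johnstone, 1989], whose Baire category form is used by Chen. His Birkhoff--Kakutani theorem for groupoids relies on paracompactness; Lemma \ref{metrise} avoids this by making the chosen neighbourhoods part of each point.

\section{Metric sheaves on an open groupoid}\label{S2}

\subsection*{Points and functions}

Our metatheory is classical, but our locales may lack points in the usual sense. A {\em point} of a locale $X$ is therefore a map $T\to X$ from any locale $T$, its {\em stage}, and ``there exists'' means ``there exists after passing to an open surjection $T'\to T$''. Open surjections are stable under composition and pullback and are of effective descent [Joyal and Tierney, 1984]. The limit of a sequence of open surjections projects onto each term by an open surjection [Moerdijk, 1986]. Reasoning with points is therefore sound, provided that the excluded middle is applied only to discrete data (such as an inclusion between given opens). It obeys the following rules.
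\begin{enumerate}
\item[(P1)] A point lies in $\bigvee_iU_i$ if and only if it lies in some $U_i$.
\item[(P2)] If $f\colon X\to Y$ is open, then $y$ lies in the image of an open $U$ if and only if $y=fx$ for some $x\in U$. Conversely, $f$ is open if, for each $U$ in a basis, the existence of such an $x$ is an open condition on $y$.
\item[(P3)] Countable dependent choice holds.
\item[(P4)] Given open conditions $(U_i)_{i\in I}$ of which at least one holds, the indices of those that hold can be listed in a sequence, each infinitely often.
\end{enumerate}
The last rule is the standard fact that, in any topos, the locale of surjections from $\N$ onto an inhabited set is an open surjection onto the point (cf.\ [Joyal and Tierney, 1984, V.3]).

A {\em function} $\phi$ on $X$ will always be upper semicontinuous with values in $[0,1]$. It is a family of opens $[\phi<r]$, $r>0$, with $[\phi<r]=\bigvee_{s<r}[\phi<s]$ and $[\phi<r]=X$ for $r>1$. For values, $\alpha\leq\beta$ means that $\beta<r$ implies $\alpha<r$, and $|\alpha-\beta|\leq\eps$ abbreviates two such inequalities. All infima include the value $1$. Finite maxima, infima of arbitrary families of sums, and such infima over the fibres of an open map, are again functions.

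A localic groupoid $G$, with objects $G_0$ and arrows $G_1$, is {\em open} if its source and target maps are open. Its {\em pullback} along an open surjection $T\to G_0$ is the open groupoid with objects $T$ and with arrows taken from $G$. Two open groupoids are {\em Morita equivalent} if they have isomorphic pullbacks of this kind.

\begin{lemma}\label{morita}
Let $F\colon K\to H$ be a functor of open groupoids which is bijective on the arrows between any two points, and such that every point of $H_0$ is isomorphic to some $Fx$. Then $K$ and $H$ are Morita equivalent.
\end{lemma}
\begin{proof}
Let $E$ be the locale of pairs $(x,\,h\colon Fx\to y)$. The map $E\to K_0$ is an open surjection because $H$ is open. The map $E\to H_0$ has a section after pulling back along an open surjection, and this pullback is then also a pullback of the source map of $K$. So $E\to H_0$ is an open surjection, by (P2). The pullbacks of $K$ and $H$ to $E$ are isomorphic.
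\end{proof}

\subsection*{Metric sheaves and relations}

An involutive quantaloid has {\em scalars} if each object carries symmetric endomorphisms $[r]$, for $r\in[0,1]$, which commute with all morphisms and are such that $[0]$ is the identity, $[r][s]=[\min(1,r+s)]$ and $[\inf_ir_i]=\bigvee_i[r_i]$. In particular $[1]=\bot$, and we put $[r]=\bot$ for $r>1$. The {\em residual} $q^r$ is the largest $p$ with $[r]p\leq q$; superscripts never denote powers. Note that $(q^r)^s=q^{r+s}$ and $p^rq^s\leq(pq)^{r+s}$. Homomorphisms are required to preserve involution and scalars. Isomorphisms between objects are required to be {\em unitary}, that is, inverse to their involute. A morphism $u$ is {\em simple} if $uu\oo$ is below the identity.

\begin{definition}
A {\em metric sheaf} on an open groupoid $G$ is a $G$-locale $X$, open over $G_0$, together with an invariant function $d$ on $X\times_{G_0}X$ which is a pseudometric on each fibre. A {\em relation} $\phi\colon X\to Y$ is an invariant function on $Y\times_{G_0}X$ which is nonexpansive in each variable.
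\end{definition}

Metric sheaves and relations form an involutive quantaloid $\Rel(G)$, with identities $d$ and
\[(\psi\phi)(c,a)=\inf_b\big(\psi(c,b)+\phi(b,a)\big),\qquad \phi\oo(a,b)=\phi(b,a).\]
As in [Lawvere, 1973], {\em the order on relations is opposite to the order on their values}. So $\bigvee$ is the pointwise infimum, $\wedge$ is the maximum, $\top$ is the constant $0$, and
\[[r]\phi=\min(1,\phi+r),\qquad\phi^r=\max(0,\phi-r).\]
We write $\End(X)$ for the quantale $\Rel(G)(X,X)$. The {\em terminal sheaf} is $G_0$ with $d=0$. We need not complete the fibres of a metric sheaf, since completion does not change the relations.

A functor $F\colon K\to G$ induces a homomorphism $F^*\colon\Rel(G)\to\Rel(K)$. If $K$ is the pullback of $G$ along an open surjection, then $F^*$ is an equivalence. Indeed, by descent, pulling back is then an equivalence between $G$-locales and $K$-locales (see [Manuell and Wrigley, 2026]). It preserves and reflects openness, and invariant functions are equivariant maps into a locale with trivial action. So $\Rel(G)$ is Morita invariant.

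\begin{lemma}\label{split}
$\Rel(G)$ has direct sums, and its symmetric idempotents split symmetrically.
\end{lemma}
\begin{proof}
Direct sums are disjoint unions, with distance $1$ between the summands. Let $p$ be a symmetric idempotent on $X$. Suppose $p(a,b)<r\leq1$, and write $p$ as a product of many copies of itself. The resulting chain from $a$ to $b$ has a short link. So for any $\eps>0$ there is a $c$ with $p(a,c)+p(c,b)<r$ and $p(c,c)<\eps$.

Let $Y$ be the $G$-locale of sequences $y=(a_k)_{k\geq1}$ in one fibre with $p(a_k,a_{k+1})<2^{-k}$. By the above and (P3), a finite such sequence $a_1,\dots,a_n$ extends to an infinite one if and only if $p(a_n,a)<2^{-n}$ for some $a$. So $Y$ is open over $G_0$. Put $s(y,a)=\inf_k(2^{1-k}+p(a_k,a))$. Then $sp=s$ and $|s(y,a)-p(a_k,a)|\leq2^{1-k}$, whence $p(a,b)\leq s(y,a)+s(y,b)$. Sequences that start with many repetitions of a point $c$ as above then show that $s\oo s=p$. Since $s(y,a_k)$ tends to $0$, the idempotent $ss\oo$ is a pseudometric on $Y$, and $s$ splits $p$.
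\end{proof}

\subsection*{Bounds}

\begin{definition}
A metric sheaf $X$ is a {\em bound} if $d_Y=\bigvee\{uu\oo\mid u\colon X\to Y\text{ simple}\}$ for every metric sheaf $Y$. Equivalently, for each $b\in Y$ and $\eps>0$ there are a simple $u$ and an $a\in X$ with $u(b,a)<\eps$.
\end{definition}

Taking $Y$ terminal shows that the fibres of a bound are inhabited. Recall from [Heymans and Stubbe, 2012] the quantaloid $\Proj(Q)$ of {\em projection matrices}, or sets with equality in $Q$. It is obtained from an involutive quantale $Q$ by freely adding direct sums and symmetric splittings of symmetric idempotents, and fully faithful homomorphisms on $Q$ extend to fully faithful ones on $\Proj(Q)$.

\begin{proposition}\label{proj}
If $X$ is a bound, then $\Proj(\End(X))\simeq\Rel(G)$. Conversely, any equivalence $\Proj(Q)\simeq\Rel(G)$ sends the object of $Q$ to a bound.
\end{proposition}
\begin{proof}
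By Lemma \ref{split} the inclusion of $\End(X)$ extends to a fully faithful homomorphism on projection matrices. If $d_Y=\bigvee_iu_iu_i\oo$, then $Y$ splits the projection matrix $(u_i\oo u_j)_{i,j}$. Conversely, the columns $u_i$ of a projection matrix $P$ are simple and satisfy $P=\bigvee_iu_iu_i\oo$.
\end{proof}

For opens $A,B$ of a metric sheaf $X$ and $0<c\leq1$, let $[A,B]_c$ be the open of those arrows $h$ for which $d(ha,b)<c$ for some $a\in A$ and $b\in B$. We consider the following condition.
\begin{enumerate}
\item[$({\rm B}_c)$] Whenever an arrow $g$ lies in an open $U$ of $G_1$, there are opens $A,B$ of $X$ and a point $a\in A$ such that $ga\in B$ and $[A,B]_c\leq U$.
\end{enumerate}

\begin{lemma}\label{metrise}
Every open groupoid has a metric sheaf $X_0$ satisfying $({\rm B}_1)$.
\end{lemma}
\begin{proof}
Regard the set of opens of $G_1$ as a discrete locale. Let $P$ be the locale of pairs $(x,N)$, where $x\in G_0$ and $N=(N_k)_{k\geq0}$ is a sequence of opens with
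\[1_x\in N_k,\qquad N_k^{-1}=N_k,\qquad N_{k+1}N_{k+1}N_{k+1}\leq N_k.\]
By continuity of composition and (P3), any finite sequence with these properties extends to an infinite one. So $P\to G_0$ is open. Let $X_0$ consist of the pairs $(g\colon x\to y,\,N)$ with $(x,N)\in P$. It is open over $G_0$ by the target of $g$, and $G$ acts by composition. In each fibre define
\[(g,N)\,E_k\,(g',N')\iff N_i=N'_i\text{ for all }i\leq k,\text{ and }g^{-1}g'\in N_k.\]
The $E_k$ are open, invariant, reflexive and symmetric, and $E_{k+1}E_{k+1}E_{k+1}\leq E_k$. Let $d(a,b)$ be the infimum of the sums $\sum_i2^{-k_i}$ over all chains $a=a_0\,E_{k_1}\,a_1\cdots E_{k_n}\,a_n=b$. This is an invariant pseudometric. A chain with sum less than $2^{-k}$ can be cut into one link and two shorter chains with sums less than $2^{-k-1}$. By induction on the length, its ends are $E_k$-related. In particular $[d<1]\leq E_0$.

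Let $g\colon x\to y$ lie in $U$. Choose opens $W\ni g$ and $N_0=N_0^{-1}\ni1_x$ with $WN_0N_0\leq U$, and extend $N_0$ to a point $(x,N)\in P$. Put $a=(1_x,N)$ and
\[A=\{(k,N')\mid k\in N_0,\ N'_0=N_0\},\qquad B=\{(l,N')\mid l\in W\}.\]
Then $a\in A$ and $ga\in B$. If $h\in[A,B]_1$, then $l^{-1}hk\in N_0$ for some $k\in N_0$ and $l\in W$, so $h\in U$.
\end{proof}

\begin{theorem}\label{bound}
A metric sheaf is a bound if and only if it satisfies $({\rm B}_c)$ for all $c<1$. In particular, every open groupoid has a bound.
\end{theorem}
\begin{proof}
Suppose that $X$ satisfies these conditions. Let $b$ be a point over $x$ of a metric sheaf $Y$, and let $0<\eps<1/2$. There are opens $U\ni1_x$ and $C\ni b$ such that $d(hb',b'')<\eps$ for all $h\in U$ and $b',b''\in C$ for which this is defined. There are then $a\in A$ over $x$ with $[A,A]_{1-2\eps}\leq U$. Put
\[u(b_1,a_1)=\inf\big\{\eps+d(b_1,gb')+d(ga',a_1)\ \big|\ g\in G_1,\ b'\in C,\ a'\in A\big\}.\]
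This is a relation with $u(b,a)\leq\eps$. Suppose $u(b_1,a_1)+u(b_2,a_1)<r\leq1$, with witnesses $(g,b',a')$ and $(h,b'',a'')$. Then $d(ga',ha'')<1-2\eps$, so $h^{-1}g\in U$ and $d(gb',hb'')<\eps$. Hence $d(b_1,b_2)<r$, and $u$ is simple.

Conversely, let $X$ be a bound, $g\in U$, and $c+2\eps<1$. Take $A_0$, $B_0$ and $a_0$ in $X_0$ as in $({\rm B}_1)$. Choose a simple $u\colon X\to X_0$ and $a\in X$ with $u(a_0,a)<\eps$. Let $A$ consist of those $a'$ with $u(a'_0,a')<\eps$ for some $a'_0\in A_0$, and define $B$ likewise from $B_0$. Then $a\in A$ and $ga\in B$, and simplicity of $u$ gives $[A,B]_c\leq[A_0,B_0]_1\leq U$.
\end{proof}

\section{Metric Grothendieck quantales}\label{S3}

\subsection*{The axioms}

Let $Q$ be an involutive quantale with scalars and with unit $e$. We write $p\preceq q$ if for every $\eps>0$ there is a $\delta>0$ with $p\leq q^\eps\vee[\delta]\top$, and $p\approx q$ if $p\preceq q\preceq p$. We call $u$ {\em $\eps$-simple} if
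\[u\,e^c\,u\oo\leq e^\eps\vee[1-c]\top\qquad\text{for all }c\in[0,1].\]
In particular $uu\oo\leq e^\eps$. In $\End(X)$ these notions have a plain meaning. First, $p\preceq q$ says that for every $\eps$ there is a $\delta$ with $[p<\delta]\leq[q<\eps]$. Second, $u$ is $\eps$-simple if and only if
\begin{equation}\label{simple}
u(a,z)+d(z,z')+u(a',z')<1\ \Longrightarrow\ d(a,a')\leq u(a,z)+u(a',z')+\eps
\end{equation}
(take for $c$ a sufficiently good upper bound of $d(z,z')$).

\begin{definition}
$Q$ is a {\em metric Grothendieck quantale} if it is:
\begin{enumerate}
\item {\em localic}: $Q$ is a frame, and for all $r,c\in[0,1]$,
\[[r]q^r=q\wedge[r]\top,\qquad([r]q)^r=q\vee[1-r]\top,\qquad(pq)^c=\bigvee_{r+s=c}p^rq^s\vee[1-c]\top;\]
\item {\em asymptotically modular}: $pq\wedge h\preceq p(q\wedge p\oo h)$ for all $p,q,h$;
\item {\em asymptotically semi-simple}: $\top=\bigvee\{uv\oo\mid u,v\text{ are $\eps$-simple}\}$ for every $\eps>0$.
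\end{enumerate}
\end{definition}

\begin{proposition}\label{nec}
If $X$ is a bound, then $\End(X)$ is a metric Grothendieck quantale.
\end{proposition}
\begin{proof}
The first axiom is checked pointwise. For the second, where $pq\wedge h$ has value less than $\delta$, the relation $p(q\wedge p\oo h)$ has value less than $3\delta$. For the third, let $Y$ be $X\times_{G_0}X$ with the pseudometric $\min(1,\eps^{-1}\max(d,d))$. For a simple $w\colon X\to Y$ and $i=1,2$ put
\[u_i(a,z)=\inf_{b=(b_1,b_2)}\big(d(a,b_i)+w(b,z)\big).\]
If the premise of \eqref{simple} holds for $u_i$, with witnesses $b$ and $b'$, then $d_Y(b,b')<1$ and so $d(b_i,b'_i)<\eps$. Thus $u_i$ is $\eps$-simple. Moreover $(u_1u_2\oo)(b_1,b_2)\leq2w(b,z)$, which can be made arbitrarily small because $X$ is a bound.
\end{proof}

In the rest of this section $Q$ is a metric Grothendieck quantale.

\subsection*{Characters}

A {\em character} is a map $\chi\colon Q\to[0,1]$ such that $\chi(\top)=0$ and
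\begin{gather*}
\chi(p\vee q)=\min(\chi p,\chi q),\qquad\chi(p\wedge q)=\max(\chi p,\chi q),\\
\chi([r]q)=\min(1,\chi q+r),\qquad\chi(q^r)=\max(0,\chi q-r).
\end{gather*}
It need not preserve infinite suprema. The characters form a compact subspace of $[0,1]^Q$.

\begin{lemma}\label{char}
If $p\not\leq q$, then $\chi(p)<\chi(q)$ for some character $\chi$.
\end{lemma}
\begin{proof}
The first two identities for a localic quantale make $[r](-)$ and $(-)^r$ inverse isomorphisms between the intervals ${\uparrow}[1-r]\top$ and ${\downarrow}[r]\top$. As $Q$ is a frame, both maps therefore preserve binary meets and non-empty suprema. For real $a$, put $S_ax=[a]x$ if $a\geq0$ and $S_ax=x^{-a}$ if $a\leq0$. The same two identities give, for $t\in[0,1]$,
\[S_a([t]x)=S_{a+t}x\vee S_a\bot,\qquad S_a(x^t)=S_{a-t}x\wedge S_a\top,\qquad S_a\bot=S_{a+1}\top.\]
Since $p=\bigvee_{r>0}[r]p$, there are an $r>0$ and a prime filter $\mathcal F$ containing $[r]p$ but not $q$. Put $\lambda(x)=\sup\{a\mid S_ax\in\mathcal F\}$. By the displayed formulas, $\chi(x)=\lambda(\top)-\lambda(x)$ is a character. Finally $\lambda(p)\geq r>0\geq\lambda(q)$.
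\end{proof}

By this lemma and compactness, $p\preceq q$ holds if and only if every character that vanishes on $p$ vanishes on $q$. A {\em term} is an expression built from variables and $\top$ by product, involution and $\wedge$. For a tuple $x$ we write $x^\eps$ for the tuple of residuals.

\begin{lemma}\label{calc}
Let $0<\eps<1$.
\begin{enumerate}
\item $Q/{\approx}$ is an allegory with one object.
\item $(\bigvee_\alpha q_\alpha)^\eps\preceq\bigvee_\alpha q_\alpha^\eps$ and $(pq)^\eps\preceq\bigvee_{r+s=\eps}p^rq^s\leq p^\eps q^\eps$.
\item If a term $P$ has $n$ occurrences of variables, then $P(x)^\eps\preceq P(x^\eps)\leq P(x)^{n\eps}$.
\item If $\bigvee_\alpha p_\alpha\not\preceq w$, then $p_\alpha^\eps\not\preceq w$ for some $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $p\leq p'^{\eta}\vee[\delta]\top$, then $pq\leq(p'q)^\eta\vee[\delta]\top$. So $\preceq$ is compatible with products, and clearly also with meets and involution. The modular law is our second axiom.

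(2) Each formula is an inequality in $Q$ up to a summand $[1-\eps]\top$, on which no character vanishes. Statement (3) follows by induction on $P$.

(4) Otherwise $\chi(p_\alpha)\leq\eps$ implies $\chi(w)=0$, so $p_\alpha\leq w\vee[\eps]\top$ for all $\alpha$ by Lemma \ref{char}. But then $\bigvee_\alpha p_\alpha\preceq w$.
\end{proof}

Put $Df=e\wedge\top f$. We shall use the following facts, valid in any allegory [Freyd and Scedrov, 1990, 2.12]. Elements below $e$ are symmetric idempotents, their product is their meet, and
\[Df\approx e\wedge f\oo f,\qquad f\approx f\,Df,\qquad f\wedge\top h\approx f\,Dh,\qquad D(fg)\approx D(Df\cdot g).\]

\subsection*{Existence of models}

\begin{definition}\label{model}
A {\em model} $M$ of $Q$ consists of values $q_M(m,n)$, for $q\in Q$ and $m,n\in\N$, such that $e_M(m,m)=0$ and $q\mapsto q_M$ takes suprema, finite meets, scalar multiples, residuals, involution and products to the corresponding operations on $[0,1]$-valued matrices.
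\end{definition}

These requirements form a propositional geometric theory in the {\em atoms} $q(m,n)<r$. Each axiom says that finitely many atoms imply a disjunction of finite conjunctions of atoms. So the models are the points of a locale. In a model, $e_M$ is a pseudometric, each $q_M$ is nonexpansive in both variables, and $\eps$-simple elements satisfy \eqref{simple}.

\begin{theorem}\label{exist}
If $p_0\not\leq q_0$, then there are a real $s_0$ and a model $M$, at a non-empty stage, such that $p_0(0,1)<s_0$ holds everywhere and $q_0(0,1)<s_0$ holds nowhere.
\end{theorem}
\begin{proof}
Choose a character $\chi$ and reals with $\chi(p_0)<r_0<s_0<\chi(q_0)$. Put $w=q_0^{s_0}$, so that $p_0^{r_0}\not\preceq w$.

A {\em diagram} is a finite family $F=(f_i)_{i\in I}$ in $Q$, where $\{0,1\}\subseteq I\subseteq\N$. It stands for the formula ``there is a $z$ with $f_i(i,z)=0$ for all $i$''. Put
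\[g_i=f_i\wedge\bigwedge_{l\in I}\top f_l,\qquad F_{ij}=g_ig_j\oo.\]
With $\gamma=\bigwedge_lDf_l$ we have $g_i\approx f_i\gamma$ and $Dg_i\approx\gamma$. Hence
\begin{equation}\label{diag}
F_{ij}\approx f_i\gamma f_j\oo,\qquad g_i\preceq F_{ij}g_j,\qquad F_{ij}\preceq F_{ik}F_{kj}.
\end{equation}
We write $(F,h)$ for $F$ with a further member $h$ at a new index. Then $(F,h)_{ij}\leq F_{ij}$, with equality if $h=\top$. So we may assume that $I$ contains any given indices.

Call $F$ {\em large} if $F_{01}\not\preceq w$. Say that $F$ {\em forces} $q(i,j)<r$ if $\chi(q)<r$ for every character $\chi$ vanishing on $F_{ij}$. By compactness this means that $F_{ij}\preceq q^{r'}$ for some $r'<r$. A finite set $\Sigma$ of atoms is {\em consistent} if it is forced by some large diagram. The diagram $(p_0^{r_0},e)$ shows that $\{p_0(0,1)<s_0\}$ is consistent, and no consistent set contains $q_0(0,1)<s_0$.

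We claim that, if the premises of an axiom lie in a consistent set $\Sigma$, then one of its conclusions can be added consistently. The theorem follows from this. List the axioms by (P4), each infinitely often, and starting from $\{p_0(0,1)<s_0\}$ add a conclusion whenever the premises are present. The union of the resulting sets is a model, and its stage is an open surjection onto the point.

To prove the claim, let $F$ be large and force $\Sigma$. By \eqref{diag} no $F_{ij}$ is $\preceq\bot$, so some character vanishes on it. By the definition of characters and compactness, $F$ itself then takes care of the axioms for values, order, finite meets, scalars, residuals and involution. By \eqref{diag} it also takes care of $(pq)(i,j)\leq p(i,k)+q(k,j)$. Three axioms remain, and for these we make two observations.

First, by compactness there is a $\delta>0$ such that any diagram $F'$ with $F'_{ij}\preceq(F_{ij})^\delta$ for $i,j\in I$ forces $\Sigma$. By Lemma \ref{calc}(3), the diagram $\widetilde F=(f_i^\eps)_i$ has $\widetilde F_{ij}\leq(F_{ij})^{n\eps}$, with $n$ depending only on $I$. So it forces $\Sigma$ when $\eps$ is small. Second, by Lemma \ref{calc}(3, 4), for any term $P$, any tuples $y_\alpha$ and any $0<\eps<1$,
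\begin{equation}\label{cover}
F_{01}\preceq\bigvee_\alpha P(F,y_\alpha)\ \Longrightarrow\ P(\widetilde F,y_\alpha^\eps)\not\preceq w\ \text{ for some }\alpha.
\end{equation}

{\em Reflexivity: adding $e(j,j)<r$.} For $u,v\in Q$ let $F[u,v]$ be the diagram with $f'_j=u\wedge g_jv$ and $f'_i=g_iv$ for $i\neq j$. Put $h=g_j\wedge uv\oo$, and let $P(F,u,v)$ be
\[hg_1\oo\ \text{ if }j=0,\qquad g_0h\oo\ \text{ if }j=1,\qquad(g_0\wedge\top h)g_1\oo\ \text{ otherwise.}\]
We have $Df'_j\preceq D(g_jv)\approx D(g_iv)$ for all $i$, so $F[u,v]_{01}\approx f'_0\,Df'_j\,(f'_1)\oo$. The modular law gives $h\preceq f'_jv\oo$, hence $Dh\preceq v\,Df'_j\,v\oo$. In all three cases it follows that $P(F,u,v)\preceq F[u,v]_{01}$, for any diagram $F$ and any $u,v$.

Now let $u,v$ range over the $\eta$-simple elements. The supremum of the $h$'s is $g_j$, so the supremum of the $P(F,u,v)$ is $\approx F_{01}$. By \eqref{cover}, some $F'=\widetilde F[u^\eps,v^\eps]$ is large. Both $u^\eps(u^\eps)\oo$ and $v^\eps(v^\eps)\oo$ are below $e^{\eta+2\eps}$, so
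\[F'_{jj}\leq e^{\eta+2\eps},\qquad F'_{il}\leq(F_{il})^{\eta+(n+2)\eps}.\]
If $\eta$ and $\eps$ were chosen small enough, then $F'$ forces both $\Sigma$ and $e(j,j)<r$.

{\em Suprema: $\Sigma$ contains $(\bigvee_\alpha q_\alpha)(i,j)<r$ with $r\leq1$.} We may assume that $\Sigma$ contains the same atom with some $r'<r$. Fix $\eta>0$ with $r'+3\eta<r$. By the previous step we may assume that $\Sigma$ also contains $e(i,i)<\eta$ and $e(j,j)<\eta$. Consider the terms
\[h(F,y)=g_i\wedge yg_j,\qquad P(F,y)=(g_0\wedge\top h)g_1\oo\approx(F,h)_{01}.\]
They preserve suprema in $y$. Since $F_{ij}\preceq\bigvee_\alpha q_\alpha^{r'}$, formula \eqref{diag} gives $F_{01}\preceq\bigvee_\alpha P(F,q_\alpha^{r'})$. Take $\eps\leq\eta$ so small that $\widetilde F$ forces $\Sigma$. By \eqref{cover} there is an $\alpha$ such that $F'=(\widetilde F,h)$ is large, where $h=h(\widetilde F,y)$ and $y=q_\alpha^{r'+\eps}$. This diagram forces $\Sigma$, and
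\[F'_{ij}\preceq\widetilde g_i\,h\oo h\,\widetilde g_j^{\,\circ}\leq\widetilde F_{ii}\,y\,\widetilde F_{jj}\preceq q_\alpha^{r'+3\eta}.\]
So it forces $q_\alpha(i,j)<r$.

{\em Products: $\Sigma$ contains $(pq)(i,j)<c$ with $c\leq1$.} We may assume that it contains the same atom with some $c'<c$. Fix $\eta>0$ with $c'+6\eta<c$. By Lemma \ref{calc}(2), $F$ forces $(\bigvee_{r+s=c'}p^rq^s)(i,j)<\eta$. By the two previous steps we may assume that $\Sigma$ contains $e(i,i)<\eta$, $e(j,j)<\eta$ and $(p^rq^s)(i,j)<\eta$, for some $r+s=c'$. Then $F_{ij}\preceq yz$, where $y=p^{r+\eta}$ and $z=q^{s+\eta}$. Put $h=y\oo g_i\wedge zg_j$. By \eqref{diag} and the modular law $g_i\preceq yh$, so $\gamma\preceq Dh$. Thus $F'=(F,h)$ is large and forces $\Sigma$. If $k$ is the new index, then
\[F'_{ik}\leq F_{ii}\,y\preceq p^{r+2\eta},\qquad F'_{kj}\leq z\,F_{jj}\preceq q^{s+2\eta}.\]
So $F'$ forces $p(i,k)<r+3\eta$ and $q(k,j)<s+3\eta$, as required.
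\end{proof}

\section{The groupoid of models}\label{S4}

Let $Q$ be a metric Grothendieck quantale. An {\em isomorphism} $\theta\colon M\to N$ of models is a matrix of values $\theta(n,m)$ such that
\[\theta e_M=\theta,\qquad\theta\oo\theta=e_M,\qquad\theta\theta\oo=e_N,\qquad\theta q_M=q_N\theta\ \text{ for all }q\in Q.\]
These conditions are geometric, so models and isomorphisms form a localic groupoid $\Gamma(Q)$ under matrix multiplication. One should think of $\theta(n,m)$ as the distance from $n$ to the image of $m$ under an isomorphism of the completions. In particular, each $m$ has an $n$ with $\theta(n,m)$ arbitrarily small, and conversely.

Any finite tuple $m_0,\dots,m_k$ can be continued to a sequence $(m_n)_n$ that lists all of $\N$. The formulas $q_N(n,n')=q_M(m_n,m_{n'})$ and $\theta(n,m)=e_M(m_n,m)$ then define a model $N$ and an isomorphism $M\to N$. We call this {\em re-enumerating} $M$.

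\begin{lemma}
The groupoid $\Gamma(Q)$ is open.
\end{lemma}
\begin{proof}
A basic open $W$ of arrows $\theta\colon M\to N$ is given by finitely many strict upper bounds on values of $M$, $N$ and $\theta$. Say these involve only the elements $0,\dots,k$ of $N$. Consider the open condition on $M$ that, for some $m_0,\dots,m_k$, these bounds hold with $q_M(m_n,m_{n'})$ in place of $q_N(n,n')$ and $e_M(m_n,m)$ in place of $\theta(n,m)$. The source of any $\theta\in W$ satisfies it: choose the $m_n$ with $\theta(n,m_n)$ small. Conversely, if $M$ satisfies it, then re-enumerating gives an arrow in $W$ with source $M$. Now apply (P2).
\end{proof}

Let $X_Q$ be the locale of arrows of $\Gamma(Q)$, fibred by the target, with the action by composition. For a point $x$ over $N$ we write $x(n)$ for $x(n,0)$. Each $q\in Q$ determines an invariant function
\[q(x,x')=\inf_{n,n'}\big(x(n)+q_N(n,n')+x'(n')\big).\]
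We have $\inf_nx(n)=0$ and $e_N(n,n')\leq x(n)+x(n')$. It follows that
\[|q(x,x')-q_N(n,n')|\leq x(n)+x'(n').\]
Re-enumerating $N$ as $n,0,1,2,\dots$ gives a point $x$ over $N$ with $x(n)=0$, which we simply call $n$. So $d=e$ makes $X_Q$ a metric sheaf, $\N$ is metrically dense in each of its fibres, and $q$ restricts there to $q_N$. Consequently we get a homomorphism $Q\to\End(X_Q)$ which preserves finite meets and residuals. Note also that $\theta(n,m)=d(n,\theta m)$.

\begin{lemma}\label{code}
Given elements $m_0,\dots,m_k$ of a model and $\eps>0$, there are an element $z$ and $\eps$-simple $u_0,\dots,u_k\in Q$ with $u_i(m_i,z)<\eps$ for all $i$.
\end{lemma}
\begin{proof}
If $u$ is $\eps$-simple and $v$ is $\eta$-simple, then $uv$ is $(\eps+\eta)$-simple, because $ue^\eta u\oo\leq e^{\eps+\eta}$. We argue by induction, starting from the empty tuple. Suppose that $z$ and the $u_i$ serve for a tuple, with $\eps/2$ in place of $\eps$, and let $m$ be a further element. By semi-simplicity there are $\eps/2$-simple $u,v$ and a $z'$ with $u(m,z')+v(z,z')<\eps/2$. Then $z'$, the $u_iv$ and $u$ serve for the longer tuple.
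\end{proof}

\begin{proposition}\label{genbound}
$X_Q$ is a bound.
\end{proposition}
\begin{proof}
We check $({\rm B}_c)$ for $c<1$. Let $\theta\colon M\to N$ lie in a basic open $U$, given by an open condition $W$ on the source, an open condition $W'$ on the target, and finitely many bounds $\theta(n_j,m_j)<r_j$. Choose $\eps$ with $c+2\eps<1$ and $\theta(n_j,m_j)<r_j-3\eps$. Choose $z$ in $M$ and $\eps$-simple $u_j$ with $u_j(m_j,z)<\eps$.

Let $A$ consist of the points $a$ over $W$ with $u_j(m_j,a)<\eps$ for all $j$. Let $B$ consist of the points $b$ over $W'$ for which there are $x_j$ with $u_j(x_j,b)<\eps$ and $d(n_j,x_j)<r_j-3\eps$. Then $z\in A$ and $\theta z\in B$. Suppose $d(\theta'a,b)<c$ with $a\in A$ and $b\in B$. Then $d(\theta'm_j,x_j)<3\eps$ by \eqref{simple}, so $\theta'(n_j,m_j)<r_j$. Thus $\theta'\in U$.
\end{proof}

\begin{proposition}\label{iso}
The homomorphism $Q\to\End(X_Q)$ is an isomorphism.
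\end{proposition}
\begin{proof}
It reflects the order by Theorem \ref{exist}. Let $\phi\in\End(X_Q)$; we show that $\phi$ is a supremum of elements of $Q$. By density and re-enumeration it suffices to prove the following: if $\phi(0,1)<r$ in a model $M$, then there are $q\in Q$ with $q\leq\phi$ and with $q_M(0,1)$ exceeding $r$ by as little as we like.

The value $\phi(0,1)$ is a function on the locale of models. So it is less than $r$ on a basic open containing $M$, given by bounds $q_j(a_j,b_j)<r_j\leq1$ with $a_j,b_j\leq k$ and $k\geq1$. By invariance and re-enumeration, in every model
\begin{equation}\label{inv}
q_j(n_{a_j},n_{b_j})<r_j\text{ for all }j\ \Longrightarrow\ \phi(n_0,n_1)<r.
\end{equation}
Choose $s_j$ and a small $\eps$ such that $s_j+14\eps\leq r_j$ and $q_j(a_j,b_j)<s_j$ in $M$. Choose $z$ in $M$ and $\eps$-simple $u_0,\dots,u_k$ with $u_i(i,z)<\eps$. Put
\[t=e\wedge\bigwedge_i(u_i\oo u_i)^{2\eps}\wedge\bigwedge_j(u_{a_j}\oo q_ju_{b_j})^{s_j+2\eps},\qquad p=u_0\,t\,t\cdots t\,u_1\oo,\]
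with at least $1/\eps$ factors $t$. Then $t_M(z,z)=0$, so $p_M(0,1)<2\eps$.

Suppose that $p(n,n')<s\leq1$ in some model. In a chain witnessing this, some link has $t(y,y')<\eps$. Because $t\leq e$, we get $t(y,y)<2\eps$ and $u_0(n,y)+u_1(n',y)<s$. The first inequality gives elements $n_i$ with $u_i(n_i,y)<4\eps$. As $u_iu_i\oo\leq e^\eps$, every $l$ then satisfies
\[e(l,n_i)\leq u_i(l,y)+5\eps.\]
The first inequality also gives $(u_{a_j}\oo q_ju_{b_j})(y,y)<s_j+4\eps$. Together these yield $q_j(n_{a_j},n_{b_j})<s_j+14\eps$, so $\phi(n_0,n_1)<r$ by \eqref{inv}. Moreover $e(n,n_0)+e(n',n_1)<s+10\eps$, and therefore $\phi(n,n')<r+s+10\eps$. This shows that $q=[r+10\eps]p$ satisfies $q\leq\phi$, and $q_M(0,1)\leq r+12\eps$.
\end{proof}

We can now state the metric counterpart of the theorem of Heymans and Stubbe.

\begin{theorem}\label{main1}
For an involutive quantale $Q$ with scalars, the following are equivalent:
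\begin{enumerate}
\item $Q$ is a metric Grothendieck quantale,
\item $Q\cong\End(X)$ for a bound $X$ on an open localic groupoid,
\item $\Proj(Q)\simeq\Rel(G)$ for an open localic groupoid $G$.
\end{enumerate}
In this case one can take $G=\Gamma(Q)$. Every open localic groupoid occurs in (2) and (3).
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ is Propositions \ref{genbound} and \ref{iso}. $(2\Rightarrow1)$ is Proposition \ref{nec}. $(2\Leftrightarrow3)$ is Proposition \ref{proj}. The last statement follows from Theorem \ref{bound}.
\end{proof}

\section{Reconstruction of the groupoid}\label{S5}

\subsection*{Fibres as models}

Let $X$ be a metric sheaf on $G$ with inhabited fibres. Call a sequence $\bar a=(a_n)_n$ in the fibre over $x$ {\em dense} if it meets every open of $X$ whose image in $G_0$ contains $x$. Any point of $X$ lies in opens of arbitrarily small fibrewise diameter, so a dense sequence is also metrically dense. By (P3) and (P4), every finite tuple in a fibre extends to a dense sequence. By (P2), the locale of dense sequences is thus an open surjection onto $G_0$. Let $K$ be the pullback of $G$ along it.

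Suppose that $Q$ is a metric Grothendieck quantale, and that $Q\to\End(X)$ is a homomorphism preserving finite meets and residuals. We get a functor $F\colon K\to\Gamma(Q)$ by putting
\[q_{F\bar a}(m,n)=q(a_m,a_n),\qquad(Fg)(n,m)=d(b_n,ga_m)\quad\text{for }g\colon\bar a\to\bar b.\]
The relation $\inf_n(x(n)+d(a_n,a))$ is an isomorphism between $F^*X_Q$ and the pullback of $X$ to $K$, and it intertwines the two actions of $Q$.

Until the end of the proof of Theorem \ref{main2}, we take $X$ to be a bound and $Q=\End(X)$. A {\em predicate} is an invariant function on a fibre power $X^n$ which is nonexpansive in each variable. Equivalently, it is a relation from the terminal sheaf to $X^n$ with the truncated sum metric.

\begin{lemma}\label{sharp}
For each predicate $\phi$ on $X^n$ there is a unique predicate $\phi^\sharp$ on $X_Q^n$ such that $\phi^\sharp(m_1,\dots,m_n)=\phi(a_{m_1},\dots,a_{m_n})$ in each model $F\bar a$. The assignment $\phi\mapsto\phi^\sharp$ preserves suprema, finite meets, scalar multiples, residuals, dummy variables and infima over a variable, and $q^\sharp=q$ for $q\in Q$. Moreover, if $r_1,r_2\leq1$ and
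\[[\phi_1<r_1]\wedge[\phi_2<r_2]\leq[\psi<s],\]
then $\psi^\sharp\leq s$ at every tuple at which $\phi_1^\sharp<r_1$ and $\phi_2^\sharp<r_2$.
\end{lemma}
\begin{proof}
By Proposition \ref{iso}, the homomorphism $F^*\colon\Rel(\Gamma(Q))\to\Rel(K)\simeq\Rel(G)$ is bijective on $\End(X_Q)$. Since $X_Q$ is a bound, $F^*$ is fully faithful by Proposition \ref{proj}. This gives the existence and uniqueness of $\phi^\sharp$. The listed operations commute with restriction to dense sequences, so they are preserved by uniqueness.

For the last statement, choose $\delta>0$ with $\phi_i^\sharp<r_i-\delta$ at the given tuple. The hypothesis implies $\phi_1^{r_1-\delta}\wedge\phi_2^{r_2-\delta}\leq\psi^s\vee[\delta]\top$. Apply $\sharp$ and evaluate.
\end{proof}

\begin{lemma}\label{eso}
Every model $M$ of $Q$ is isomorphic to some $F\bar b$.
\end{lemma}
\begin{proof}
For an open $U$ of $X^n$, with coordinates numbered from $0$, consider the predicate
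\[\delta_U(a_0,\dots,a_{n-1})=\inf_{g\in G_1,\ \bar u\in U}\ \max_{k<n}\big(d(a_k,gu_k)+1-2^{-k}\big).\]
It is less than $1$ exactly when $d(a_k,gu_k)<2^{-k}$ for some $g$, some $\bar u\in U$ and all $k$. For a tuple $\bar m\in\N^n$, call $(\bar m,U)$ {\em admissible} if $\delta_U^\sharp(\bar m)<1$ in $M$. The empty tuple with $U=G_0$ is admissible. If $(\bar m,U)$ is admissible, then the following hold, products being taken over $G_0$.
\begin{enumerate}
\item[(a)] If $U\leq\bigvee_\alpha V_\alpha$, then some $(\bar m,U\wedge V_\alpha)$ is admissible.
\item[(b)] For every $m$, the pair $(\bar mm,U\times X)$ is admissible.
\item[(c)] If $U$ lies over the image in $G_0$ of an open $A$, then some $(\bar mm,U\times A)$ is admissible.
\item[(d)] If $k\neq l$ and $q_M(m_k,m_l)<r\leq1$, then $(\bar m,\,U\wedge[q(u_k,u_l)<r+2^{-k}+2^{-l}])$ is admissible.
\item[(e)] If $k\neq l$ and $U\leq[q(u_k,u_l)<r]$, then $q_M(m_k,m_l)\leq r+2^{-k}+2^{-l}$.
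\end{enumerate}
All of these follow from Lemma \ref{sharp}. For (a), $U\mapsto\delta_U$ preserves suprema. For (b) and (c), both $\delta_{U\times X}(\bar a,a)$ and $\inf_a\delta_{U\times A}(\bar a,a)$ equal $\max(\delta_U(\bar a),1-2^{-n})$. For (d), choose $s<1$ with $\delta^\sharp_U(\bar m)<s$, and let $U'$ be the new open. In $X$, the inequalities $\delta_U<s$ and $q(a_k,a_l)<r$ imply $\delta_{U'}<s$, so $\delta^\sharp_{U'}(\bar m)\leq s$. For (e), in $X$ the inequality $\delta_U<1$ implies $q(a_k,a_l)<r+2^{-k}+2^{-l}$.

By (P4) we list, each infinitely often, all families of opens of all $X^n$, all $m\in\N$, all opens $A$ of $X$, and all atoms $q(m,m')<r\leq1$ true in $M$. By (P3) we build a sequence of admissible pairs, applying (a), (b), (c) or (d) whenever the listed item allows it. For an atom we apply (d) to all $k\neq l$ with $m_k=m$ and $m_l=m'$ in the current tuple.

For each $n$, consider the opens of $X^n$ whose inverse image contains one of the constructed opens. By (a) they form a completely prime filter, and these filters are compatible. They therefore define a sequence $\bar b$ in one fibre of $X$. By (c), every tail of $\bar b$ is dense. By (b), every $m$ occurs infinitely often among the $m_k$. By (d) and (e),
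\[|q(b_k,b_l)-q_M(m_k,m_l)|\leq2^{-k}+2^{-l}\qquad(q\in Q,\ k\neq l).\]
So for each $m$, the $b_k$ with $m_k=m$ form a Cauchy sequence. Along these sequences the values of each $q$ converge to those of $q_M$, and their limits are dense in the completed fibre. Hence $\kappa(n,m)=\inf\{d(b_n,b_k)+2^{-k}\mid m_k=m\}$ is an isomorphism $M\to F\bar b$.
\end{proof}

\begin{lemma}\label{full}
Every isomorphism $\theta\colon F\bar a\to F\bar b$ equals $Fg$ for a unique $g\colon\bar a\to\bar b$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the locale of triples $(\bar a,\bar b,\theta)$. We first show that $K_1\to\Lambda$ is a sublocale inclusion, which gives uniqueness. It suffices to show that the inverse image in $K_1$ of any open $U$ of $G_1$ is a supremum of opens coming from $\Lambda$. Let $g\colon\bar a\to\bar b$ lie in $U$, and take $A$, $B$, $a$ as in $({\rm B}_{1/2})$. Consider the open condition on $\Lambda$ that $a_m\in A$, $b_n\in B$ and $\theta(n,m)<1/2$ for some $m$ and $n$. It holds for $Fg$, because $\bar a$ and $\bar b$ meet arbitrarily small opens around $a$ and $ga$. Any arrow of $K$ for which it holds lies in $[A,B]_{1/2}\leq U$.

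Next we show: $(*)$ if $(\bar a,\bar b,\theta)$ lies in an open $V$ of $\Lambda$, then so does $(\bar a,\bar c,Fg)$ for some $g\colon\bar a\to\bar c$. We may assume that $V$ is given by a condition on $\bar a$, a condition $(b_0,\dots,b_k)\in U$, and bounds $\theta(n_j,m_j)<r_j$ with $n_j\leq k$. Choose $0<\eps<1$ with $\theta(n_j,m_j)<r_j-2\eps$, and elements $l_0,\dots,l_k$ with $\sum_n\theta(n,l_n)<\eps$. The predicate
\[\psi(z_0,\dots,z_k)=\inf_{g\in G_1,\ \bar u\in U}\max_nd(gz_n,u_n)\]
vanishes at $(b_0,\dots,b_k)$. Since $\psi^\sharp$ is invariant under $\theta$, we get $\psi(a_{l_0},\dots,a_{l_k})<\eps$. So there are $g$ and $\bar u\in U$ with $d(ga_{l_n},u_n)<\eps$ for all $n$. Extend $\bar u$ to a dense sequence $\bar c$. Then
\[(Fg)(n_j,m_j)\leq\eps+d(a_{l_{n_j}},a_{m_j})\leq\eps+\theta(n_j,l_{n_j})+\theta(n_j,m_j)<r_j,\]
which proves $(*)$.

Now fix $(\bar a,\bar b,\theta)$ at a stage $T$, and let $\pi\colon L\to T$ be the locale of pairs $(\bar c,\,\lambda\colon F\bar a\to F\bar c)$. It has two sublocales: $L_1$ consists of the $\lambda$ of the form $Fg_1$, and $L_2$ of those of the form $Fg_2\circ\theta$. By $(*)$ both are {\em fibrewise dense}. That is, for opens $V$ of $L$ and $W$ of $T$, if $V\cap L_i\leq\pi^*W$ then $V\leq\pi^*W$. Equivalently, the nucleus of $L_i$ fixes all $\pi^*W$, so $L_1\cap L_2$ is fibrewise dense too. The map $\pi_1\colon L_1\to T$ is an open surjection, being a pullback of the source map of $K$. We thus have
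\[V\cap L_1\cap L_2\leq\pi^*W\iff V\leq\pi^*W\iff(\pi_1)_!(V\cap L_1)\leq W.\]
So $L_1\cap L_2\to T$ has the same direct images as $\pi_1$, and is an open surjection. At this stage $Fg_1=Fg_2\circ\theta$, that is, $\theta=F(g_2^{-1}g_1)$.
\end{proof}

\begin{theorem}\label{main2}
Let $G$ be an open localic groupoid and $X$ a bound. Then $G$ is Morita equivalent to $\Gamma(\End(X))$. Two open localic groupoids $G$ and $H$ are Morita equivalent if and only if $\Rel(G)\simeq\Rel(H)$.
\end{theorem}
\begin{proof}
The first statement follows from Lemmas \ref{morita}, \ref{eso} and \ref{full}. We saw in Section \ref{S2} that $\Rel(G)$ is Morita invariant. Conversely, an equivalence $\Rel(G)\simeq\Rel(H)$ takes a bound to a bound with an isomorphic quantale $Q$. Then $G$ and $H$ are both Morita equivalent to $\Gamma(Q)$.
\end{proof}

\subsection*{Morphisms}

A {\em generalised morphism} from $H$ to $G$ is a functor to $G$ from the pullback of $H$ along an open surjection. A 2-cell between two of these is a natural isomorphism over their common pullback. Morita equivalent groupoids are equivalent in the resulting bicategory (see [Moerdijk, 1988; Manuell and Wrigley, 2026]). Call a homomorphism $\Rel(G)\to\Rel(H)$ {\em geometric} if it preserves finite meets, residuals and, up to isomorphism, the terminal sheaf. Pulling back along a generalised morphism is geometric.

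\begin{theorem}\label{main3}
For open localic groupoids $G$ and $H$, pulling back is an equivalence from the groupoid of generalised morphisms $H\to G$ to the groupoid of geometric homomorphisms $\Rel(G)\to\Rel(H)$ and unitary natural transformations.
\end{theorem}
\begin{proof}
By Theorem \ref{main2} we may assume that $G=\Gamma(Q)$, so that $\Rel(G)\simeq\Proj(Q)$. Unitary natural transformations $\Phi\Rightarrow\Phi'$ then correspond to unitary relations $\theta\colon\Phi X_Q\to\Phi'X_Q$ that intertwine the actions of $Q$: the component at $Y$ is $\bigvee_u(\Phi'u)\theta(\Phi u)\oo$, with $u\colon X_Q\to Y$ simple.

Let $\Phi$ and $\Phi'$ come from functors $F$ and $F'$ on a common pullback of $H$. Such a relation $\theta$ is determined by its values $\theta_y(n,m)$ on the dense set $\N$ in each fibre. These values form precisely a family of isomorphisms $\theta_y\colon Fy\to F'y$, natural in $y$. So pulling back is fully faithful.

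Let $\Phi$ be geometric. That $X_Q$ has inhabited fibres means that $\top\top\oo$ is the identity, for the relation $\top$ from $X_Q$ to the terminal sheaf. So $\Phi X_Q$ has inhabited fibres too. The construction at the start of this section, applied to $Q\to\End(\Phi X_Q)$, gives a generalised morphism $F$ and an isomorphism $F^*X_Q\cong\Phi X_Q$ that intertwines the actions of $Q$. Hence $F^*\cong\Phi$.
\end{proof}

Together with Theorem \ref{main1} this gives:

\begin{corollary}
The assignment $G\mapsto\Rel(G)$ is a contravariant biequivalence from open localic groupoids and generalised morphisms to the quantaloids of projection matrices over metric Grothendieck quantales and geometric homomorphisms.
\end{corollary}

\subsection*{Examples}

The first example recovers the classical theory; the other two lie outside it.

\begin{example}[Grothendieck quantales]
Let $Q_0$ be a Grothendieck quantale. Let $Q$ consist of the families $(q_r)_{0<r\leq1}$ in $Q_0$ with $q_r=\bigvee_{s<r}q_s$, that is, of the functions on the locale $Q_0$, with product $(pq)_r=\bigvee_{s+t=r}p_sq_t$. The modular law of $Q_0$ makes $Q$ asymptotically modular, and simple elements of $Q_0$ are $\eps$-simple for all $\eps$. So $Q$ is a metric Grothendieck quantale. The pseudometric of $X_Q$ is two-valued, and its quotient is an ordinary sheaf $B$ on $\Gamma(Q)$ whose quantale of relations is $Q_0$. If $u$ is a simple relation from $X_Q$ to an ordinary sheaf, then $[u<1/2]$ is a partial map. So the subobjects of $B$ generate, and $\Gamma(Q)$ represents the topos of sheaves on $Q_0$. This is the theorem of Joyal and Tierney.
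\end{example}

\begin{example}[Polish groups]
Let $G$ be a Polish group with a compatible left-invariant metric $d$. The direct sum $X$ of the spaces $(G,\min(1,kd))$, for $k\geq1$, satisfies $({\rm B}_1)$ and is therefore a bound. The quantale $\End(X)$ consists of matrices of suitably Lipschitz functions on $G$, multiplied by infimal convolution. If $G$ is connected, then its topos of sheaves is that of the trivial group. Yet $\End(X)$ determines $G$ up to Morita equivalence.
\end{example}

\begin{example}[Continuous theories]
Definition \ref{model} presents $Q$ as a theory in the geometric fragment of infinitary continuous logic, with one sort and binary predicates. Then $\Gamma(Q)$ is the groupoid of its separable models, and $\Proj(Q)$ is its syntactic category of imaginary sorts and definable relations. Theorem \ref{main1} recovers the syntax from the groupoid of models, and Theorem \ref{main3} recovers the interpretations between theories. By Theorem \ref{main2}, every open localic groupoid is Morita equivalent to the groupoid of models of such a theory. This applies in particular to second countable Lie groupoids, to locally compact Hausdorff groupoids with open source map, and to all open quasi-Polish groupoids, whether or not their objects form a locally metrisable space.
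\end{example}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item J.-M. Albert and B. Hart [2016], Metric logical categories and conceptual completeness for first order continuous logic, arXiv:1607.03068.
\item I. Ben Yaacov [2023], Star sorts, Lelek fans, and the reconstruction of non-$\aleph_0$-categorical theories in continuous logic, {\em Model Theory} 2.
\item R. Chen [2019], Representing Polish groupoids via metric structures, arXiv:1908.03268.
\item R. Chen [2023], \'Etale structures and the Joyal--Tierney representation theorem in countable model theory, arXiv:2310.11539.
\item S. Coskey and M. Lupini [2016], A L\'opez-Escobar theorem for metric structures, and the topological Vaught conjecture, {\em Fund. Math.} 234, 55--72.
\item P. J. Freyd and A. Scedrov [1990], {\em Categories, Allegories}, North-Holland.
\item S. Henry [2013], Toposes, quantales and $C^*$ algebras in the atomic case, arXiv:1311.3451.
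\item H. Heymans and I. Stubbe [2012], Grothendieck quantaloids for allegories of enriched categories, arXiv:1206.5975.
\item P. T. Johnstone [1989], A constructive ``closed subgroup theorem'' for localic groups and groupoids, {\em Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 30, 3--23.
\item A. Joyal and M. Tierney [1984], An extension of the Galois theory of Grothendieck, {\em Mem. Amer. Math. Soc.} 51, no.~309.
\item F. W. Lawvere [1973], Metric spaces, generalized logic, and closed categories, {\em Rend. Sem. Mat. Fis. Milano} 43, 135--166.
\item R. Maddux [1978], Some sufficient conditions for the representability of relation algebras, {\em Algebra Universalis} 8, 162--172.
\item G. Manuell and J. L. Wrigley [2023], The representing localic groupoid for a geometric theory, arXiv:2305.15209.
\item G. Manuell and J. L. Wrigley [2026], Generic bundles over a localic category, arXiv:2605.20407.
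\item I. Moerdijk [1986], Continuous fibrations and inverse limits of toposes, {\em Compositio Math.} 58, 45--72.
\item I. Moerdijk [1988], The classifying topos of a continuous groupoid I, {\em Trans. Amer. Math. Soc.} 310, 629--668.
\item A. M. Pitts [1988], Applications of sup-lattice enriched category theory to sheaf theory, {\em Proc. London Math. Soc.} 57, 433--480.
\item P. Resende [2007], \'Etale groupoids and their quantales, {\em Adv. Math.} 208, 147--209.
\item R. F. C. Walters [1982], Sheaves on sites as Cauchy-complete categories, {\em J. Pure Appl. Algebra} 24, 95--102.
\end{list}}

\end{document}
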